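\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}

\title{Ruled Laguerre minimal surfaces via rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laguerre minimal surfaces are the critical points of the energy
$\int(H^2/K-1)\,dA$. Skopenkov, Pottmann, and Grohs found all such surfaces
that are ruled or, more generally, enveloped by an analytic family of cones of
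revolution. We give a short proof of both results. The surface is encoded by a
biharmonic function that is linear on each circle of a family. We show that the
two holomorphic functions making up a second derivative of this function are
rational, and that each of their poles has the same mirror image in all the
circles. This observation replaces the whole continuation argument of the
original proof. We also restore a missing term in one of the normal forms.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Laguerre geometry studies oriented planes, oriented spheres, and their contact.
Its counterpart of the Willmore functional is Blaschke's energy
\begin{equation}\label{eq-energy}
\Omega=\int\frac{H^2-K}{K}\,dA,
\end{equation}
where $H$, $K$, and $dA$ are the mean curvature, the Gaussian curvature, and
the area element of a surface in $\RR^3$. A connected immersed surface with
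$K\ne0$ is \emph{Laguerre minimal} (\emph{L-minimal}) if $\Omega$ is stationary
under all compactly supported variations.

Call a surface \emph{ruled} if it contains a line segment through each of its
points. By Catalan's theorem, a nonplanar ruled minimal surface is a piece of a
helicoid. The ruled L-minimal surfaces form a larger family, which depends on
four parameters.

Laguerre transformations turn lines into cones, so the invariant form of the
question concerns cones. Here a \emph{cone} means a cone of revolution, a
cylinder of revolution, or a line. A surface is \emph{enveloped} by a family of
cones if each of its points lies on a curve along which some cone of the family
touches the surface.

Both questions reduce to one about a biharmonic function $F$ that is linear on
each circle of a family. The difficulty is to show that, apart from a few
functions $F$, the circles lie in a pencil. We do this by one application of
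the chain rule in the complex domain.

\subsection{Previous work}

L-minimal surfaces go back to Blaschke \cite{Blaschke}; for a survey see Musso
and Nicolodi \cite{MN}. Pottmann, Grohs, and Mitra \cite{PGM} showed that in
the isotropic model of Laguerre geometry these surfaces become graphs of
biharmonic functions.

The classification reproved here is due to Skopenkov, Pottmann, and Grohs
\cite{SPG}, and we know of no other proof. Its core is their Pencil theorem. To
prove it, they analyze the envelope of the circles, continue $F$ along the
circles up to the envelope, and continue it further by a new symmetry principle
for biharmonic functions. They then treat crossing circles, circles with a
common point, and nested circles by three different arguments. We keep their
reduction to biharmonic functions and their final integration of ordinary
differential equations, and we replace everything in between.

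Our tool is the Schwarz function of a circle; see Davis \cite{Davis}. Lifting a
family of circles to complex curves in $\CC^2$ is a standard device in the
problem of testing analyticity on circles; see Agranovsky and Globevnik
\cite{AG} and Tumanov \cite{Tumanov}. The closest technique is that of
Agranovsky \cite{Agranovsky}, who differentiates meromorphic extensions with
respect to the parameter of the family and follows the resulting poles. The
chain rule computation in Lemma~\ref{l-pole} is of this kind. What we add is
that for a biharmonic function the poles cannot move.

\subsection{Contributions}

We give new proofs of the following two results of \cite{SPG}.

\begin{theorem}\label{th-ruled}
Every ruled L-minimal surface is congruent to a piece of the surface
\begin{equation}\label{eq-ruled}
\mathbf{R}(\varphi,\lambda)=(A\varphi,\,B\varphi,\,C\varphi+D\cos2\varphi)
+\lambda(\sin\varphi,\,\cos\varphi,\,0)
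\end{equation}
for some $A,B,C,D\in\RR$ with $C^2+D^2\ne0$.
\end{theorem}

\begin{theorem}\label{th-cones}
Let $\Phi$ be an L-minimal surface enveloped by an analytic family of cones,
and not a piece of a sphere or of a parabolic cyclide. Then the Gaussian images
of the cones lie in a pencil of circles.

Whenever they lie in an elliptic, hyperbolic, or parabolic pencil, $\Phi$ is
locally Laguerre equivalent to the surface determined via \eqref{eq-system} by
a function \eqref{eq-elliptic}, \eqref{eq-hyperbolic}, or \eqref{eq-parabolic},
respectively. Conversely, every immersed piece of these surfaces is L-minimal
and is enveloped by a family of cones of the respective type.
\end{theorem}

The main step in both proofs is Lemma~\ref{l-pole}. It involves no envelope, no
symmetry principle, and no assumption on how the circles meet. No result of
\cite{SPG} is used.

The parabolic normal form \eqref{eq-parabolic} has one more term than the one
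in \cite{SPG}. Remark~\ref{rem-missing} shows that this term is necessary.

\subsection{Organization of the paper}

Section~\ref{sec-model} recalls the passage from surfaces to functions and
contains nothing new. Section~\ref{sec-pencil} proves the main lemma and the
Pencil theorem. Section~\ref{sec-class} solves the remaining ordinary
differential equations and completes the proofs of Theorems~\ref{th-ruled}
and~\ref{th-cones}.

\section{The isotropic model}\label{sec-model}

\subsection{Surfaces and functions}

Write $z=x+iy$ and put
\[
\bN=\bigl(x,\,y,\,\tfrac12(1-|z|^2)\bigr),\qquad
\rho=\tfrac12(1+|z|^2),\qquad \bn=\bN/\rho.
\]
The map $\bn(z)$ is the inverse of the stereographic projection from
$(0,0,-1)$. We use it to identify the unit sphere with $\CC\cup\{\infty\}$.

Let $\Phi$ be a surface with $K\ne0$. Its Gauss map is a local diffeomorphism,
so a small piece of $\Phi$ has a parametrization $\br(z)=(r_1,r_2,r_3)$ with
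unit normal $\bn(z)$. Here $z$ runs through a \emph{region} $U\subset\CC$, that
is, a connected open set. Define $F=-\bN\cdot\br$; the graph of $F$ is the
\emph{isotropic model} of the piece. Since $\bN\cdot d\br=0$, we have
\begin{equation}\label{eq-system}
F=-\bN\cdot\br,\qquad F_x=-\bN_x\cdot\br,\qquad F_y=-\bN_y\cdot\br.
\end{equation}
The vectors $\bN,\bN_x,\bN_y$ are linearly independent, so $F$ determines
$\br$. Conversely, for any smooth $F$ the solution $\br$ of \eqref{eq-system}
satisfies $\bN\cdot d\br=0$. Wherever it is an immersion, it has unit normal
$\bn$ and hence $K\ne0$.

\begin{theorem}[{\cite[Theorem~1]{PGM}}]\label{th-pgm}
The surface $\br(z)$ is L-minimal if and only if $\Delta^2F=0$.
\end{theorem}

We recall the reason. Differentiating \eqref{eq-system} gives
$\operatorname{Hess}F-r_3\,\mathrm{Id}=\rho\,\mathrm{II}$, where $\mathrm{II}$
is the matrix of the second fundamental form. The third fundamental form is
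$\rho^{-2}|dz|^2$. Hence $\rho\,\mathrm{II}$ has the eigenvalues
$1/(\rho k_1)$ and $1/(\rho k_2)$, where $k_1,k_2$ are the principal
curvatures, and $|K|\,dA=\rho^{-2}dx\,dy$. It follows that
$\Omega=\pm4\int|F_{zz}|^2dx\,dy$, whose Euler--Lagrange equation is
$\Delta^2F=0$.

In particular, $F$ and $\br$ are real analytic for an L-minimal surface.

\subsection{Spheres and Laguerre transformations}\label{ssec-transf}

Denote by $V$ the real span of $1,x,y,|z|^2$. Its elements are the functions
$F=-\bN\cdot\mathbf{m}-h\rho$ with $\mathbf m\in\RR^3$ and $h\in\RR$. They
correspond to the spheres and points $\br=\mathbf{m}+h\bn$.

Consider the following operations on functions:
\begin{itemize}
\item replacing $F$ by $cF+l$, where $c\ne0$ and $l\in V$;
\item composing $F$ with a similarity of the plane;
\item the \emph{inversion} $F^*(z)=|z|^2F(1/\bar z)$.
\end{itemize}
They preserve $V$. They also preserve biharmonicity, because
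$\Delta^2F^*(z)=|z|^{-6}(\Delta^2F)(1/\bar z)$; to see this, apply the identity
$(\zeta g(1/\zeta))''=\zeta^{-3}g''(1/\zeta)$ in each of the variables $z$ and
$\bar z$. The last two operations let us apply any M\"obius transformation to
the variable $z$.

These operations generate the Laguerre group in the isotropic model
\cite{PGM}. Functions related by them are called \emph{equivalent}, and the
corresponding surfaces \emph{Laguerre equivalent}. The \emph{parabolic
cyclides} in Theorem~\ref{th-cones} are, as in \cite[Table~1]{SPG}, the
surfaces whose function is equivalent to a quadratic polynomial not in $V$.

\subsection{Cones and circles}

Lines count as circles through $\infty$. An \emph{analytic family of circles}
$S_t$, where $t$ runs through an interval $I$, is given by an equation
\begin{equation}\label{eq-circle}
\alpha z\bar z+\bar\beta z+\beta\bar z+\gamma=0,\qquad |\beta|^2>\alpha\gamma,
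\end{equation}
with $\alpha,\gamma\in\RR$ and $\beta\in\CC$ analytic in $t$. We always assume
that the circles do not all coincide.

\begin{definition}
A function $F$ on $U$ \emph{carries} the family $S_t$ if there are an open set
$W\subset U$ and an open interval $J\subset I$ with the following property. For
each $t\in J$ the circle $S_t$ meets $W$, and $F$ agrees on $S_t\cap W$ with
some function $l_t\in V$.
\end{definition}

On a genuine circle this says that $F$ is the restriction of a linear function.
On a line it says that $F$ is a polynomial of degree at most $2$. The property
is preserved by the operations of \S\ref{ssec-transf}, with the circles
transformed accordingly.

The oriented tangent planes of a cone are the planes that touch a fixed
oriented sphere (possibly a point) and have their normals on a fixed circle
$S$, the \emph{Gaussian image} of the cone. Thus a cone is given by a pair
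$(S,l)$ with $l\in V$. It touches $\Phi$ along a curve, with matching
orientation, exactly when $F=l$ on the corresponding arc of $S$. A family of
cones is \emph{analytic} if $S_t$ and $l_t$ can be chosen analytic in~$t$.

\begin{proposition}\label{p-carry}
Let $\Phi$ be L-minimal.
\begin{itemize}
\item[\textup{(a)}] If $\Phi$ is enveloped by an analytic family of cones, then
$F$ carries the family of their Gaussian images, for one of the two
orientations of the cones.
\item[\textup{(b)}] If $\Phi$ is ruled, then $K<0$ and $\Phi$ is locally swept
out by an analytic family of line segments. In particular, \textup{(a)} applies
to a piece of $\Phi$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Countably many circles cannot cover $U$. So, for one of the two
orientations, the family $S_t$ is not constant and $F=l_t$ on an arc of $S_t$
for uncountably many $t$. Parametrize the circles analytically by $z(\psi,t)$,
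and cover the set $\{(\psi,t):z(\psi,t)\in U\}$ by countably many rectangles
contained in it. In one of the rectangles the analytic function
$(F-l_t)(z(\psi,t))$ vanishes on a $\psi$-interval for uncountably many $t$.
Hence it vanishes on the whole rectangle. Take for $W$ and $J$ small
neighborhoods of $z(\psi_0,t_0)$ and $t_0$, where $(\psi_0,t_0)$ is interior to
the rectangle.

(b) A segment in $\Phi$ is an asymptotic curve, so $K<0$. Locally there are two
analytic foliations by asymptotic curves. The squared curvatures of their
leaves are two analytic functions whose product is zero everywhere. Therefore
one of these functions vanishes identically.
\end{proof}

\section{Biharmonic functions carrying a family of circles}\label{sec-pencil}

\subsection{Statement of the Pencil theorem}

A \emph{pencil} consists of the circles whose equations lie in a fixed
$2$-dimensional subspace of $V$. A M\"obius transformation takes any pencil to
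the lines through $0$, the circles centered at $0$, or the lines
$x=\mathrm{const}$. The pencil is then called \emph{elliptic},
\emph{hyperbolic}, or \emph{parabolic}, respectively.

\begin{theorem}[Pencil theorem; cf.\ {\cite[\S3]{SPG}}]\label{th-pencil}
Let $F$ be biharmonic in a region $U$ and carry an analytic family of circles
$S_t$, $t\in I$. Suppose that $F\notin V$ and that the circles do not lie in a
pencil. Then all the circles pass through one point $p$, and after $p$ is sent
to $\infty$ the function $F$ becomes a quadratic polynomial.
\end{theorem}

For $p\ne\infty$ the conclusion reads
\begin{equation}\label{eq-exceptional}
F(z)=l(z)+\frac{Q(z-p)}{|z-p|^2},
\end{equation}
where $l\in V$ and $Q$ is a real quadratic form. In \cite{SPG} the summand $l$
is written as a multiple of $(x-a)^2+(y-b)^2$; linear functions must be allowed
as well.

\medskip
\noindent\emph{Plan of the proof.}
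We write $F_{zz}=u(z)+\bar z\,v(z)$ with $u$ and $v$ holomorphic. On each
circle the chain rule expresses $u$ and $v$ as rational functions of $z$, with
an explicit denominator depending on $t$. But $u$ and $v$ do not depend on $t$.
So either they are polynomials, or the denominators have a common root. Such a
root has the same mirror image in all the circles.

\subsection{Poles and mirror images}

The \emph{mirror image} of a point in a circle is its image under the inversion
in that circle, or under the reflection if the circle is a line. Call a point
of $\CC\cup\{\infty\}$ \emph{stationary} if its mirror image in $S_t$ is the
same for all $t\in I$. This notion is M\"obius invariant.

\begin{lemma}[Poles are stationary]\label{l-pole}
Let $F$ be biharmonic in a region $U$ and carry an analytic family of circles
$S_t$. Then either $F$ is a polynomial or there is a stationary point
$p\ne\infty$.
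\end{lemma}

\begin{proof}
Solving \eqref{eq-circle} for $\bar z$ gives the Schwarz function
\[
\sigma(z,t)=-\frac{\bar\beta z+\gamma}{\alpha z+\beta}.
\]
The mirror image of $z$ in $S_t$ is $\overline{\sigma(z,t)}$. Put
\[
d(z,t)=(\alpha z+\beta)^3\,\partial_t\sigma(z,t).
\]
This is a polynomial in $z$ divisible by $\alpha z+\beta$. It is not
identically zero, because the circles do not all coincide. Choose $t_0\in J$
and $z_0\in S_{t_0}\cap W$ with $d(z_0,t_0)\ne0$. Let $\mathcal R$ be the ring
of germs at $(z_0,t_0)$ of the form $P/d^k$, where $k\ge0$ and $P$ is a
polynomial in $z$ with coefficients analytic in $t$. This ring contains
$1/(\alpha z+\beta)$, $\sigma$, and $1/\partial_t\sigma$, and it is closed
under $\partial_z$ and $\partial_t$.

Replace $\bar z$ by an independent variable $w$ in the Taylor series of $F$ at
$z_0$. We get a function $F(z,w)$ holomorphic near $(z_0,\bar z_0)$. The
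biharmonic equation becomes $F_{zzww}=0$, so
\begin{equation}\label{eq-uv}
F_{zz}=u(z)+w\,v(z)
\end{equation}
for some functions $u,v$ holomorphic near $z_0$.

Call a holomorphic germ $G(z,w)$ at $(z_0,\bar z_0)$ \emph{tame} if
$g(z,t):=G(z,\sigma(z,t))$ belongs to $\mathcal R$. The tame germs form a ring
containing $z$ and $w$.

\emph{The germ $F$ is tame.} For $t$ near $t_0$, the equality
$F(z,\sigma(z,t))=l_t(z,\sigma(z,t))$ holds on an arc of $S_t$, and hence for
all $z$ near $z_0$. Since $l_t$ is a combination of $1,z,w,zw$, the analytic
function $(\alpha z+\beta)F(z,\sigma(z,t))$ is a polynomial of degree at most
$2$ in $z$. Its coefficients are then analytic in $t$.

\emph{The derivatives of a tame germ are tame.} Indeed, by the chain rule,
\[
G_w(z,\sigma)=\frac{\partial_tg}{\partial_t\sigma},\qquad
G_z(z,\sigma)=\partial_zg-\partial_z\sigma\,\frac{\partial_tg}{\partial_t\sigma}.
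\]

Thus $v=F_{zzw}$ and $u=F_{zz}-wv$ are tame. They do not depend on $w$.
Therefore, for some $k$ and every $t$ near $t_0$, both $u(z)\,d(z,t)^k$ and
$v(z)\,d(z,t)^k$ are polynomials in $z$. In particular, $u$ and $v$ are
rational functions.

Suppose that one of them has a pole $p\in\CC$. Then $d(p,t)=0$ for all $t$ near
$t_0$, and by analyticity for all $t\in I$. So either $\alpha p+\beta\equiv0$
and $\sigma(p,t)\equiv\infty$, or $\partial_t\sigma(p,t)\equiv0$. In both cases
$p$ is stationary.

Otherwise $u$ and $v$ are polynomials. By \eqref{eq-uv} so is $F_{zz}$, and so
is its complex conjugate $F_{\bar z\bar z}$. Then all third derivatives of $F$
are polynomials. Hence $F$ is a polynomial near $z_0$, and by analyticity in
$U$.
\end{proof}

\begin{lemma}[Existence of a stationary point]\label{l-exist}
Under the assumptions of Lemma~\ref{l-pole}, either $F\in V$ or there is a
stationary point in $\CC\cup\{\infty\}$.
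\end{lemma}

\begin{proof}
If there is no stationary point, then $F$ and $F^*$ are both polynomials by
Lemma~\ref{l-pole}. The inversion takes the monomial $z^j\bar z^k$ to
$z^{1-k}\bar z^{1-j}$. So only monomials with $j,k\le1$ occur in $F$, that is,
$F\in V$.
\end{proof}

\subsection{Proof of the Pencil theorem and a corollary}

\begin{proof}[Proof of Theorem~\ref{th-pencil}]
By Lemma~\ref{l-exist} there is a stationary point $p$. Send it to $\infty$.
The mirror image of $\infty$ in a genuine circle is the center, and concentric
circles lie in a pencil. Hence the common mirror image of $\infty$ is $\infty$,
and all $S_t$ are lines.

There is no finite stationary point. Indeed, it could not lie on all the lines,
because concurrent lines lie in a pencil. Nor could it differ from its mirror
image, because two distinct points are symmetric in only one line. So $F$ is a
polynomial by Lemma~\ref{l-pole}.

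For $t\in J$, the restriction of $F$ to $S_t$ has degree at most $2$. If
$\deg F\ge3$, then the leading form of $F$ vanishes in the directions of all
these lines. It has only finitely many zero directions, so the direction of
$S_t$ is constant on $J$, and by analyticity on $I$. But parallel lines lie in
a pencil. Thus $\deg F\le2$.
\end{proof}

For ruled surfaces Lemma~\ref{l-exist} alone is enough.

\begin{corollary}\label{cor-catalan}
The segments in Proposition~\ref{p-carry}\textup{(b)} are parallel to one plane
but not to one line.
\end{corollary}

\begin{proof}
Let $\be(t)$ be their directions. The Gaussian image $S_t$ is the great circle
in the plane $\be(t)^\perp$, and the mirror image in $S_t$ is the reflection in
this plane. These circles cover an open set, so the segments are not all
parallel. Since $K<0$, we have $F\notin V$. By Lemma~\ref{l-exist}, some unit
vector $\mathbf p$ has the same reflection $\mathbf p'$ in all the planes
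$\be(t)^\perp$. If $\mathbf p'\ne\mathbf p$, then every $\be(t)$ is parallel to
$\mathbf p-\mathbf p'$, which we have excluded. So $\mathbf p'=\mathbf p$, that
is, $\be(t)\perp\mathbf p$ for all $t$.
\end{proof}

\section{Classification of the surfaces}\label{sec-class}

It remains to solve $\Delta^2F=0$ for each of the three standard pencils. We
follow \cite[\S4]{SPG} here. In each case the circles $S_t$, $t\in J$, sweep
out an open set, and we work in a small part of it. In polar coordinates
$z=\tau e^{\pm i\varphi}$, with $\Theta=\tau\partial_\tau$, we have
$\Delta=\tau^{-2}(\Theta^2+\partial_\varphi^2)$ and therefore
\begin{equation}\label{eq-polar}
\tau^4\Delta^2=\bigl((\Theta-2)^2+\partial_\varphi^2\bigr)
\bigl(\Theta^2+\partial_\varphi^2\bigr).
\end{equation}

\subsection{Elliptic families and ruled surfaces}

A function carrying the lines through $0$ has the form
$F=a(\varphi)\tau^2+b(\varphi)\tau+c(\varphi)$. By \eqref{eq-polar},
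\[
\tau^4\Delta^2F=(a''''+4a'')\,\tau^2+(b''''+2b''+b)\,\tau+(c''''+4c'').
\]
So $F$ is biharmonic if and only if
\begin{equation}\label{eq-ode}
a,c\in\operatorname{span}\{1,\varphi,\cos2\varphi,\sin2\varphi\},\qquad
b\in\operatorname{span}\{\cos\varphi,\sin\varphi,
\varphi\cos\varphi,\varphi\sin\varphi\}.
\end{equation}
A rotation removes the term $\tau\varphi\sin\varphi$. Subtracting a function
from $V$, we arrive at
\begin{equation}\label{eq-elliptic}
F=(a_1|z|^2+a_2x+a_3)\arg z+\frac{b_1y^2+b_2xy}{|z|^2}+c_1y^2+c_2xy
\end{equation}
with real constants $a_j,b_j,c_j$.

\begin{proof}[Proof of Theorem~\ref{th-ruled}]
By Proposition~\ref{p-carry}(b) and Corollary~\ref{cor-catalan}, after a
rotation a piece of the surface is swept out by horizontal segments of
nonconstant direction $\be=(\sin\varphi,\cos\varphi,0)$. On a smaller piece
$\varphi$ serves as the parameter of the family. The segments then lie on the
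lines
\begin{equation}\label{eq-rulings}
r_3=a(\varphi),\qquad r_1\cos\varphi-r_2\sin\varphi=b(\varphi)
\end{equation}
for some analytic functions $a$ and $b$. Along such a segment
$\bN\perp\be$, so $z=\tau e^{-i\varphi}$ with $\tau$ real; we may assume that
$\tau\ne0$. Hence
\[
F=-\bN\cdot\br=\tfrac12(\tau^2-1)\,a(\varphi)-\tau\,b(\varphi).
\]
By Theorem~\ref{th-pgm} and \eqref{eq-ode},
\[
a=C_0+C\varphi+D\cos2(\varphi-\varphi_0),\qquad
b=(A_0+A\varphi)\cos\varphi-(B_0+B\varphi)\sin\varphi.
\]
A rotation about the vertical axis shifts $\varphi$ and preserves the form of
these expressions, so we may take $\varphi_0=0$. The translation by
$-(A_0,B_0,C_0)$ then removes $A_0,B_0,C_0$. Now the line \eqref{eq-rulings}
has direction $\be$ and passes through
$(A\varphi,B\varphi,C\varphi+D\cos2\varphi)$, which gives \eqref{eq-ruled}.
Here $C^2+D^2\ne0$, since otherwise the piece would be planar.

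Finally, the asymptotic direction $\be$ continues analytically to the universal
cover of the whole surface. It stays horizontal, so the angle $\varphi$
continues too, and the identities \eqref{eq-rulings} persist. Thus the whole
surface is contained in \eqref{eq-ruled}.
\end{proof}

The same computation shows that the surface \eqref{eq-ruled} is L-minimal
wherever it is immersed with $K\ne0$, that is, wherever $C\ne2D\sin2\varphi$.

\subsection{Hyperbolic families}

A function carrying the circles centered at $0$ has the form
$F=a(\tau)\cos\varphi+b(\tau)\sin\varphi+c(\tau)$. By \eqref{eq-polar}, it is
biharmonic if and only if $a$ and $b$ are annihilated by
$(\Theta+1)(\Theta-1)^2(\Theta-3)$, and $c$ by $\Theta^2(\Theta-2)^2$. This
means that
\[
a,b\in\operatorname{span}\{\tau^{-1},\tau,\tau\ln\tau,\tau^3\},\qquad
c\in\operatorname{span}\{1,\ln\tau,\tau^2,\tau^2\ln\tau\}.
\]
A rotation removes the term $y\ln\tau$. Subtracting a function from $V$, we
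arrive at
\begin{equation}\label{eq-hyperbolic}
F=(a_1|z|^2+a_2x+a_3)\ln|z|^2+\frac{b_1y+b_2x}{|z|^2}+(c_1y+c_2x)|z|^2.
\end{equation}

\subsection{Parabolic families}

A function carrying the lines $x=\mathrm{const}$ has the form
$F=a(x)y^2+b(x)y+c(x)$. Then
\[
\Delta^2F=a''''y^2+b''''y+c''''+4a''.
\]
So $F$ is biharmonic if and only if $a$ and $b$ are polynomials of degree at
most $3$ and $c''''=-4a''$. Subtracting a function from $V$, we arrive at
\begin{equation}\label{eq-parabolic}
F=a_1(5y^2-x^2)x^3+a_2(3y^2-x^2)x^2+a_3x^3y
+(b_1y^2+b_2xy+b_3x^2)x+c_1y^2+c_2xy.
\end{equation}

\begin{remark}\label{rem-missing}
The term $x^3y$ is absent from the parabolic normal form in
\cite[\S4.3]{SPG}, although it appears in the computation there. It cannot be
dropped. The function $x^3y$ gives an immersed surface near any point $(x,0)$
with $x\ne0$, since $\det(\rho\,\mathrm{II})=-9x^4$ at that point. An
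equivalence that moves $\infty$ makes this function unbounded near a finite
point, and so not a polynomial. An equivalence that fixes $\infty$ acts on $z$
by a similarity, so the leading form remains a quartic with a triple linear
factor. But $(3y^2-x^2)x^2$ has no such factor. Thus $x^3y$ is not equivalent
to any function \eqref{eq-parabolic} with $a_3=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-cones}]
By Theorem~\ref{th-pgm} and Proposition~\ref{p-carry}(a), the function $F$ is
biharmonic and carries the Gaussian images of the cones. By
Theorem~\ref{th-pencil}, these lie in a pencil unless $\Phi$ is a piece of a
sphere or of a parabolic cyclide. Take the pencil to its standard form. The
three computations above show that $F$ is equivalent to \eqref{eq-elliptic},
\eqref{eq-hyperbolic}, or \eqref{eq-parabolic}.

Conversely, each of these functions is biharmonic and agrees with a function
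from $V$ along every circle of its pencil. So an immersed piece of the
corresponding surface is L-minimal and is enveloped by cones whose Gaussian
images lie in that pencil.
\end{proof}

\begin{remark}
By \eqref{eq-system}, adding two functions amounts to adding the points with
equal normals of the two surfaces, that is, to their \emph{convolution}. So
each normal form presents the surface as a convolution of basic surfaces, one
for each summand. The basic surfaces in \cite[Tables~3--5]{SPG} come from
regrouping the summands modulo $V$. Namely, for suitable real linear forms
$L_1,L_2$, a function \eqref{eq-elliptic} is a combination of
\[
(|z|^2-1)\arg z,\quad(|z|^2-2)\arg z,\quad x\arg z,\quad
L_1^2(1-|z|^{-2}),\quad L_2^2(1-2|z|^{-2}),
\]
and a function \eqref{eq-hyperbolic} is a combination of
\[
(|z|^2-1)\ln|z|^2,\quad(|z|^2-2)\ln|z|^2,\quad x(\ln|z|^2+|z|^2),\quad
L_1(|z|^2+|z|^{-2}),\quad L_2(|z|^2+4|z|^{-2}).
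\]
In \eqref{eq-parabolic} the quadratic part is a multiple of some $L_1^2$ modulo
$V$. This recovers the convolution formulas of \cite{SPG}, with the surface of
$x^3y$ added in the parabolic case.
\end{remark}

\subsection{An open problem}

The proof of Lemma~\ref{l-pole} makes little use of the order of the equation,
or of the degree of $F$ on the circles. This suggests the following question.

\begin{problem}
Given $m$ and $n$, describe the solutions of $\Delta^mF=0$ that restrict to a
polynomial of degree at most $n$ on each circle of an analytic family.
\end{problem}

\end{document}
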